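\documentclass[11pt,a4paper]{amsart}
\usepackage{amsmath,amssymb,mathtools}
\usepackage[margin=27mm]{geometry}
\usepackage{microtype}
\usepackage[hidelinks]{hyperref}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\ddc}{dd^c}
\newcommand{\ii}{\sqrt{-1}}
\newcommand{\PP}{\mathbb P}
\newcommand{\FS}{\mathrm{FS}}
\newcommand{\pr}{\operatorname{pr}}
\newcommand{\HH}{\mathcal H}
\newcommand{\RR}{\mathcal R}
\newcommand{\eps}{\varepsilon}
\title[Squeezing a weak K\"ahler geodesic]{Squeezing a Weak K\"ahler Geodesic between Two Branched Models}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\begin{abstract}
Guo and Sheng found K\"ahler potentials on the projective line whose weak geodesic has isolated quadratic zeros of the fiber form during an interval of time, while its space-time form has rank one near these zeros. We give a short proof of their theorem. We write down two smooth semipositive geodesics, one above the other, that coincide on an open set, and we fit K\"ahler endpoints between them. Since weak geodesics are monotone in their endpoints, the geodesic through these endpoints equals both models on that open set. No comparison along holomorphic curves and no estimate for a cutoff function is needed. The same proof covers every compact Riemann surface and every positive even order of vanishing.
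\end{abstract}
\maketitle

\section{Introduction and main results}

A weak K\"ahler geodesic can rarely be computed from its endpoints. It is, however, determined at every point where a geodesic lying below it meets a geodesic lying above it. We use this observation to reprove a theorem of Guo and Sheng \cite{guo-sheng} on the loss of fiberwise positivity. We treat $\PP^1$ first and then pass to other Riemann surfaces.

Let $(X,\omega)$ be a compact connected Riemann surface with a K\"ahler form. We use the notation
\[
 \ddc=\ii\partial\bar\partial,\qquad
 \HH_\omega=\{u\in C^\infty(X,\mathbb R):\omega+\ddc u>0\},\qquad
 \omega_{\FS}=\ddc\log(1+|z|^2),
\]
together with $A=\{1<|\tau|<e\}$, $t=\log|\tau|$ and $\theta=\pr_X^*\omega$. Given bounded $\omega$-plurisubharmonic functions $u_0,u_1$, their \emph{weak geodesic} is the bounded $S^1$-invariant $\theta$-plurisubharmonic function $U(x,\tau)=u_t(x)$ on $X\times A$ with
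\begin{equation}\label{eq:hcma}
 (\theta+\ddc U)^2=0,\qquad
 u_t\to u_j\ \text{ uniformly as }t\to j\quad(j=0,1).
\end{equation}
The product is that of Bedford and Taylor. The standard theory \cite[Lemma~2.1]{darvas-survey} (see also \cite{darvas-notes}) says that there is exactly one such function, and that it is the supremum of all $S^1$-invariant $\theta$-plurisubharmonic functions with boundary limits at most $u_0,u_1$. Raising the endpoints enlarges this family. Hence any two weak geodesics $U,U'$ satisfy
\begin{equation}\label{eq:monotone}
 u_0\le u_0'\ \text{ and }\ u_1\le u_1'
 \quad\Longrightarrow\quad U\le U'.
\end{equation}
This is the only fact about weak geodesics that the proof uses. As in \cite{guo-sheng}, $\theta+\ddc U$ is called the \emph{total form} and $\omega+\ddc_Xu_t$ the \emph{fiber form}.

Darvas \cite[Question~2.3]{darvas-survey} asked whether the fiber forms stay uniformly positive when $u_0,u_1\in\HH_\omega$. Xiao and Yao \cite[Theorem~A]{xiao-yao} showed that they need not. In their examples the total form loses rank together with the fiber form. The following result shows that the fiber form can degenerate by itself.

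\begin{theorem}[{Guo--Sheng \cite[Theorem~1.1]{guo-sheng}}]\label{thm:main}
Let $X=\PP^1$ and $\omega=2\omega_{\FS}$. One can find $u_0,u_1\in\HH_\omega$ and neighborhoods $N_0$ of $0$ and $N_\infty$ of $\infty$ such that the weak geodesic $U$ is smooth, with total form of rank one, on an open set containing
\[
 (N_0\cup N_\infty)\times\{\tau:1/4\le\log|\tau|\le3/4\}.
\]
Moreover, with $\xi=z$ near $0$ and $\xi=1/z$ near $\infty$,
\begin{equation}\label{eq:expansion}
 \omega+\ddc_Xu_t
 =\left(\frac{16e^{2t}}{(1+e^{2t})^2}|\xi|^2+O(|\xi|^4)\right)
 \ii\,d\xi\wedge d\bar\xi
\end{equation}
uniformly in $t\in[1/4,3/4]$. In particular, the fiber form is zero at $0$ and $\infty$ at all these times.
\end{theorem}

Theorem~\ref{thm:curves} below recovers the version for arbitrary curves and arbitrary even vanishing orders \cite[Theorem~5.1 and Corollary~5.5]{guo-sheng}.

\subsection*{Construction and relation to earlier work}
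Our lower model $V$ is the one used by Guo and Sheng. It is one of the log-sum geodesic lines of Darvas--McCleerey \cite[Example~1.4(ii)]{darvas-mccleerey}, and its total form is the pullback of $\omega_{\FS}$ by a map $H(z,\tau)=\tau F(z)$, where $F$ is a branched cover. The idea of raising the endpoints of $V$ to make them K\"ahler, so that $V\le U$, also comes from \cite{guo-sheng}.

The substance of the theorem is the reverse inequality on an open set. Guo and Sheng obtain it one level curve of $H$ at a time. They cut out compact bordered Riemann surfaces, locate their boundaries relative to the endpoint corrections, and prove a comparison lemma on them, related to an argument of Ross--Witt Nystr\"om \cite{ross-discs}. Xiao and Yao also work along curves, with rooftop envelopes and harmonic measure.

We use a second explicit geodesic instead. Adding to $V$ a small function of $|H|$ produces another solution of the Monge--Amp\`ere equation, because the total form is still pulled back from a curve. The result is a line parallel to $V$; compare \cite[Example~1.7]{darvas-mccleerey}. The new point is to use such a line $W$ as an upper barrier. Over the ramification points, $|H|$ moves from $1$ to $e$ as time passes. We can therefore open a gap between $V$ and $W$ there at times $0$ and $1$, and keep it closed at the times $1/4\le t\le3/4$. The gap leaves room for K\"ahler endpoints, and \eqref{eq:monotone} does the rest.

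Section~\ref{sec:models} defines the two models, Section~\ref{sec:endpoints} the endpoints, and Section~\ref{sec:agreement} completes the proof. Section~\ref{sec:curves} deals with other curves, and Section~\ref{sec:discussion} records the consequences.

\section{The two semipositive models}\label{sec:models}

On $X=\PP^1$ with $\omega=2\omega_{\FS}$, let
\[
 F(z)=\frac{z^2-1}{z^2+1},\qquad H(z,\tau)=\tau F(z),\qquad
 V(z,\tau)=\log\frac{|z^2+1|^2+|\tau|^2|z^2-1|^2}{(1+|z|^2)^2}-3.
\]
The ramification set of $F$ is $B=\{0,\infty\}$, and $|F|=1$ on $B$. The numerator in $V$ never vanishes, and $V$ is unchanged by $z\mapsto1/z$, so $V$ is smooth on $X\times\mathbb C^*$. Applying $\ddc$ to the logarithm of the numerator gives $H^*\omega_{\FS}$. For $1\le|\tau|\le e$ the fraction in $V$ lies between $1$ and $1+e^2<e^3$. Thus, with $M=3$,
\begin{equation}\label{eq:lower}
 \theta+\ddc V=H^*\omega_{\FS},\qquad -M\le V\le0
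 \qquad\text{on }X\times\overline A.
\end{equation}

Take any smooth function $\chi:\PP^1_\zeta\to[0,1]$ of $|\zeta|$ that equals $1$ near the circles $|\zeta|=1$ and $|\zeta|=e$ and vanishes for $1/8\le\log|\zeta|\le7/8$. Then
\begin{equation}\label{eq:cutoff}
 \chi_j:=\chi(e^jF)=1\quad\text{on an open neighborhood $N$ of $B$}\qquad(j=0,1).
\end{equation}
For $\eps>0$, the upper model is
\[
 W=V+\eps M\,\chi\circ H,\qquad\text{so that}\qquad
 \theta+\ddc W=H^*(\omega_{\FS}+\eps M\ddc\chi).
\]
For small $\eps$, the total forms of $V$ and $W$ are both pullbacks of positive forms on $\PP^1$. They are therefore semipositive and have square zero. Since $V$ and $W$ are $S^1$-invariant, \emph{both are weak geodesics}. We write $v_t=V(\cdot,e^t)$ and $w_t=W(\cdot,e^t)$.

\section{K\"ahler endpoints between the models}\label{sec:endpoints}

The zero potential is K\"ahler and lies above $v_j$. We move $v_j$ slightly toward it, using the same cutoff as before.

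\begin{proposition}\label{prop:endpoints}
For all small $\eps>0$, the functions
\[
 u_j=(1-\eps\chi_j)\,v_j\qquad(j=0,1)
\]
lie in $\HH_\omega$ and satisfy $v_j\le u_j\le w_j$.
\end{proposition}

\begin{proof}
We have $u_j-v_j=\eps\chi_j(-v_j)$ and $w_j-v_j=\eps\chi_jM$, so the inequalities follow from $0\le-v_j\le M$.

By \eqref{eq:lower}, the form $\eta_j=\omega+\ddc v_j=(e^jF)^*\omega_{\FS}$ is semipositive on $X$ and positive off $B$. On $N$, \eqref{eq:cutoff} gives
\[
 \omega+\ddc u_j=(1-\eps)\eta_j+\eps\omega>0\qquad(0<\eps<1).
\]
On the compact set $X\setminus N$ the form $\eta_j$ is positive, and hence so is $\omega+\ddc u_j=\eta_j-\eps\ddc(\chi_jv_j)$ for small $\eps$.
\end{proof}

\section{Agreement in the interior}\label{sec:agreement}

Fix $\eps$ small enough for the two preceding sections, and let $U$ be the weak geodesic joining $u_0$ and $u_1$. Proposition~\ref{prop:endpoints} and \eqref{eq:monotone} give $V\le U\le W$. Consequently,
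\begin{equation}\label{eq:agreement}
 U=V\qquad\text{wherever }\chi\circ H=0.
\end{equation}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
By \eqref{eq:agreement}, $U=V$ on the open set
\[
 \RR=\{(z,\tau)\in X\times A:1/8<t+\log|F(z)|<7/8\}.
\]
Choose disks $N_0\ni0$ and $N_\infty\ni\infty$ on which $\bigl|\log|F|\bigr|<1/8$. Then $\RR$ contains $(N_0\cup N_\infty)\times\{1/4\le t\le3/4\}$. On $\RR$ the function $U$ is smooth, and its total form $H^*\omega_{\FS}$ has rank one because $\partial_\tau H=F$ is finite and nonzero. The fiber form there is
\begin{equation}\label{eq:fiber}
 (e^tF)^*\omega_{\FS}
 =\frac{e^{2t}|F'|^2}{(1+e^{2t}|F|^2)^2}\,\ii\,dz\wedge d\bar z.
\end{equation}
Since $F'=4z+O(|z|^3)$ and $|F|^2=1+O(|z|^2)$, this gives \eqref{eq:expansion} at $0$, uniformly in $t$. The identity $F(1/\xi)=-F(\xi)$ gives the same expansion at $\infty$.
\end{proof}

\begin{remark}[A direct check of the upper bound]\label{rem:direct}
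The inequality $V\le U$ is immediate from the envelope description of $U$. The inequality $U\le W$ does not need the uniqueness theorem either: because $W$ is smooth, it follows from the usual touching argument of viscosity theory (compare \cite{egz}).

Indeed, $U$ is continuous on $X\times\overline A$ \cite{chen}, and the form $\gamma=\theta+\ddc(t^2)$ is K\"ahler. For $0<\delta<1$, the function $U^\delta=(1-\delta)U+\delta t^2$ satisfies $\theta+\ddc U^\delta\ge\delta\gamma$. At an interior maximum of $U^\delta-W$, the sub-mean value inequality would give $\theta+\ddc W\ge\delta\gamma>0$. This is impossible, since $\theta+\ddc W$ is pulled back from a curve. So the maximum is attained on the boundary, and letting $\delta\to0$ gives $U\le W$.
\end{remark}

\section{Other compact Riemann surfaces}\label{sec:curves}

The derivation of \eqref{eq:agreement} used only \eqref{eq:lower}, \eqref{eq:cutoff} and the rotation invariance of $V$ and $\chi$. These can be arranged for any branched cover.

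\begin{theorem}\label{thm:curves}
Let $(X,\omega)$ be a compact connected Riemann surface with a K\"ahler form. Let $f:X\to\PP^1$ be a nonconstant holomorphic map with ramification set $B$, and let $J\subset(0,1)$ be a compact interval. Then some pair $u_0,u_1\in\HH_\omega$ has a weak geodesic that is smooth, with total form of rank one, near $B\times\{t\in J\}$. If $f$ has local degree $m$ at $p\in B$ and $\xi$ is a coordinate centered at $p$, then for $t\in J$ and small $\xi$,
\[
 \omega+\ddc_Xu_t=|\xi|^{2m-2}a(\xi,t)\,\ii\,d\xi\wedge d\bar\xi
\]
with $a$ smooth and positive.
\end{theorem}

\begin{proof}
Pick $\sigma>0$ with $J\subset(3\sigma,1-3\sigma)$. After composing $f$ with a M\"obius transformation, we may assume that $f$ is finite on the finite set $B$. Let $F=1+cf$, with $c>0$ so small that $\bigl|\log|F|\bigr|<\sigma$ on $B$. These changes do not affect the local degrees. Put $H=\tau F$.

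Rescaling $\omega$ rescales potentials and geodesics by the same factor, so we may assume $\int_X\omega=\int_XF^*\omega_{\FS}$. Then $F^*\omega_{\FS}=\omega+\ddc\rho$ for a smooth function $\rho$. Set
\[
 V=\rho+\log\frac{1+|\tau F|^2}{1+|F|^2}.
\]
The last term is smooth on $X\times\mathbb C^*$, as one sees by using $1/F$ near the poles, and $\theta+\ddc V=H^*\omega_{\FS}$. After subtracting a constant from $\rho$, we have \eqref{eq:lower} for some $M$. Choose a smooth radial function $\chi:\PP^1\to[0,1]$ that equals $1$ when $\log|\zeta|$ is within $\sigma$ of $0$ or $1$, and vanishes for $2\sigma\le\log|\zeta|\le1-2\sigma$. Then \eqref{eq:cutoff} holds.

Proposition~\ref{prop:endpoints} and \eqref{eq:agreement} now provide K\"ahler endpoints with $U=V$ on the open set $\{2\sigma<t+\log|F|<1-2\sigma\}$, which contains $B\times\{t\in J\}$. The total form has rank one there because $\partial_\tau H=F\ne0$. Finally, $F'(\xi)$ is $\xi^{m-1}$ times a nonvanishing holomorphic function near $p$, so \eqref{eq:fiber} has the stated form.
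\end{proof}

Every $m\ge2$ occurs on every $X$. Take a nonconstant meromorphic function $g$ and a finite regular value $b$ of $g$, and let $f=(g-b)^m$. The choice $J=[3/8,5/8]$ then gives Theorem~5.1 and Corollary~5.5 of \cite{guo-sheng}.

\section{Discussion}\label{sec:discussion}

A smooth form that vanishes at a point cannot dominate a positive multiple of $\omega$ near that point. Theorem~\ref{thm:main} therefore answers Darvas's question in the negative. Guo and Sheng also derive consequences for the nondegenerate Monge--Amp\`ere approximations and for products \cite[Section~6]{guo-sheng}. Those deductions use only the local smoothness, rank and vanishing properties proved above, so they apply to our endpoints as well. We do not repeat them.

The squeeze is not tied to our particular endpoints. The argument of Remark~\ref{rem:direct} does not require the upper barrier to be plurisubharmonic, so it applies to $V+C\chi\circ H$ for every constant $C\ge0$. Hence \eqref{eq:agreement} holds for any K\"ahler endpoints $v_j+b_j$ with $0\le b_j\le C\chi_j$. With a suitable $\chi$, this includes the corrections allowed in \cite[Theorem~4.2]{guo-sheng}, and in particular the explicit pair constructed in that paper.

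\section*{Use of generative AI}
This note was written by an AI system. It has not been independently refereed.

\end{document}
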